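# Pairs of Pants and Universal Families of Curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** A family of simple closed curves on the sphere with $n$ unlabelled punctures is *universal* if it contains a homeomorphic copy of every pants decomposition. Fuladi, de Mesmay and Parlier showed that the smallest such family has between $\Omega(n\log n)$ and $O(n^2)$ curves. We prove that $n^2/\log^{O(1)}n$ curves are necessary. We also prove that $n^{4/3}/\log^{O(1)}n$ curves are necessary to realize every type of a single pair of pants, as the same authors predicted. Both bounds are tight up to polylogarithmic factors. They follow from a structure theorem which shows that $N$ curves, however long they are, bound at most $N^{3/2}\log^{O(1)}N$ pairs of pants.

## 1 Introduction

A sphere with $n$ punctures has infinitely many pants decompositions, but only finitely many up to homeomorphism, one for each trivalent tree with $n$ leaves. A family of simple closed curves is *universal* if every pants decomposition can be mapped into it by a homeomorphism, which may permute the punctures. Fuladi, de Mesmay and Parlier [6] introduced the problem of finding the smallest universal families, motivated by shortest-path embeddings of graphs on surfaces [8] and by the geometry of moduli space.

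If the punctures are placed in a row, the $O(n^2)$ curves surrounding intervals of punctures form a universal family. The best lower bound has been $\Omega(n\log n)$ [6, Theorem 1.2]. There is a similar gap for single pairs of pants. The *type* of a pair of pants is the triple of numbers of punctures that it separates. All types can be realized with $O(n^{4/3}\log^{2/3}n)$ curves [6, Theorem 1.3]. Fuladi et al. stated their belief that this is roughly sharp, but knew only the trivial lower bound $\Omega(n)$.

For diagonals of a convex polygon, the same paper solved both problems nearly optimally, using the fact that a graph with $N$ edges has $O(N^{3/2})$ triangles and few cycles of each fixed length. As its authors point out, this argument does not apply to curves, which have no endpoints. Universal families have also been studied on closed surfaces of genus $g$, where Bin, Fuladi, de Mesmay and Tinarrage [1] recently obtained the bounds $\Omega(g^2/\log^2 g)$ and $2^{O(\sqrt{g\log g})}$.

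In this paper we determine both exponents for the punctured sphere. The triangle bound can be proved with Shearer's entropy inequality [2, 5], because each vertex of a triangle is determined by two of its three edges. We find a substitute for these vertices. We write curves as words, and describe a pair of pants by a bounded number of pieces of information, each of which can be recovered from two of its three curves. Only a near-linear number of pairs of pants escape this description.

Specifically, we prove that:

- any $N$ curves bound at most $N^{3/2}\log^{O(1)}N$ pairs of pants;
- realizing all types of pairs of pants requires $n^{4/3}/\log^{O(1)}n$ curves; and
- realizing all types of pants decompositions requires $n^2/\log^{O(1)}n$ curves.

The first bound does not follow from the way the curves partition the punctures. Kane and Tao [9] showed that a family of $N$ sets can contain more than $N^{1.72}$ triples in which one set is the disjoint union of the other two. Our splitting of three curves into common subwords is instead in the spirit of Haagerup's inequality [7] and Razborov's product theorem [11] for free groups. Unlike group elements, however, curves have no base point, and our bounds must not depend on their lengths.

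## 2 Preliminaries

### 2.1 Curves as words

We fix a complete hyperbolic metric of finite area on the punctured sphere. We need only curves with at least two punctures on each side. Each of these is isotopic to a unique simple closed geodesic, and disjoint non-isotopic curves have disjoint geodesics [3]. From now on a *curve* is such a geodesic.

We also fix disjoint geodesic arcs between punctures that cut the surface into an ideal polygon $D$. The copies of $D$ tile the universal cover.

**Definition 1.** A *letter* is one of the arcs together with a direction of crossing it. A directed curve $E$ reads a two-way infinite periodic word, which determines it. Its *length* $|E|$ is the number of crossings in one lap. The *positions* of $E$ are its successive passes through $D$, numbered by the integers, and $E[i,j]$ is the word of length $j-i$ read between positions $i$ and $j$.

A curve may be read in either direction, so every statement below has a mirror image.

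### 2.2 Walls and poles

Let $P$ be a pair of pants bounded by three curves. The arcs cut $P$ into convex polygons, whose sides lie alternately on arcs and on curves. By convexity, the arc sides of one polygon lie on distinct sides of $D$. Since $P$ has Euler characteristic $-1$, all the polygons are quadrilaterals except for two hexagons or one octagon.

**Definition 2.** A *pole* is a position of a curve that forms a side of a hexagon or octagon. A *wall* is a maximal sequence of arc segments joined by quadrilaterals.

The two sides of a wall read the same word, which we identify with the wall. At either end they leave the hexagon or octagon through different sides of $D$, so *their next letters differ*.

Because $P$ is planar, it has one of two shapes.

- In a **theta**, three walls $x,y,z$ join the two hexagons, with $|x|\ge|y|\ge|z|$. We name the curves so that $C$ reads $xy$, $A$ reads $xz$, and $B$ reads $y^{-1}z$. We regard the case of an octagon as a theta in which $z$ is empty.
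- In a **barbell**, each hexagon has a wall returning to it, called a *loop*, and a third wall $b$, the *bar*, joins the hexagons. Call the loops $a$ and $y$, with $|a|\ge|y|$. Then $A$ reads $a$, $B$ reads $y$, and $C$ reads $xy$, where we put $x=bab^{-1}$.

In both shapes $|x|\ge|y|\ge1$. We write $p$ for the pole of $C$ at which $y$ begins and $q$ for the pole at which it ends. The corresponding poles of the other curves receive the same names.

### 2.3 Periodicity

A curve may spiral, and then its word is locally periodic. The next lemma says that a pole cannot lie deep inside a spiral.

**Lemma 3.** *If $t$ is a pole of $E$ and $1\le\delta<|E|$, then $E[t-\delta-1,t+\delta+1]$ does not have period $\delta$.*

*Proof.* Suppose that it does, and let $\widetilde E$ be a lift of $E$. Some deck transformation $g$ maps the tile at position $i$ to the tile at position $i+\delta$ for all $t-\delta-1\le i\le t+1$. Hence $g\widetilde E$ and $g^{-1}\widetilde E$ both pass through the tiles at positions $t-1,t,t+1$, in the same direction as $\widetilde E$.

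Since $\delta<|E|$ and $E$ is simple, these two lifts are disjoint from $\widetilde E$. Since $g$ preserves orientation, they lie on opposite sides of it. One of them is therefore on the same side as $P$. It avoids the interior of every lift of $P$, so in the tile at position $t$ the hexagon or octagon is confined between this lift and $\widetilde E$. The hexagon or octagon then meets only two sides of the tile, a contradiction. ∎

**Definition 4.** Let $w$ be a word of length $m$. A *chain* is a maximal sequence of occurrences of $w$ in which consecutive starting positions are at most $m/4$ apart. An occurrence is *early* if it is the first or second of its chain.

Whether an occurrence is early depends only on the $m/2$ letters before it. An interval of length $O(m)$ meets $O(1)$ chains and contains $O(1)$ early occurrences.

**Lemma 5.** *Let $w$ have length $m\le|E|$, and let $t$ be a pole of $E$. In any chain, the first occurrence of $w$ starting at or after $t$ is early. In particular, an occurrence starting at a pole is early.*

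*Proof.* Otherwise the chain has consecutive occurrences at $t_1<t_2<t\le t_3$. Put $\delta=t_2-t_1\le m/4$. Then $E[t_1,t_2+m]$ has period $\delta$ and contains $E[t-\delta-1,t+\delta+1]$, contradicting Lemma 3. ∎

Let $\operatorname{per}(w)$ be the least period of $w$. For a finite word $W$, let $\omega_m(W)$ be the sum of $1/\operatorname{per}(w)$ over the distinct length-$m$ factors $w$ of $W$. We use the theorem of Fine and Wilf [4] that a word of length at least $\pi+\pi'$ with periods $\pi$ and $\pi'$ has period $\gcd(\pi,\pi')$.

**Lemma 6.** *If $|W|\ge2m$, then $1\le\omega_m(W)=O(|W|/m)$.*

*Proof.* If the first $m+1$ factors are distinct, they contribute at least $1$. Otherwise take two equal ones at the least possible distance $\delta\le m$. The $\delta$ consecutive factors beginning with the first of them are distinct and have period $\delta$, so they contribute at least $1$.

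For the upper bound, the factors with least period greater than $m/4$ contribute at most $4|W|/m$. Group the others by starting position into intervals of length $m/2$. By the Fine–Wilf theorem, the factors in a group have the same least period $\pi$ and are factors of a single word of period $\pi$. Thus each group contributes at most $1$. ∎

## 3 Shared information

Fix a family $\Gamma$ of $N\ge3$ curves, and let $\mathcal P$ be the set of pairs of pants bounded by three of them, so that $|\mathcal P|\le N^3$. Logarithms are to base two. All implicit constants are absolute.

### 3.1 Hints and public values

We will repeatedly refine a partition of $\mathcal P$ into classes. Each class carries a list of functions on it, its *public values*, which is initially empty.

**Definition 7.** Within a class, a curve $E\in\{A,B,C\}$ *knows* a function $f$ if $f(P)$ is determined by the curve $E$ of $P$ together with the public values of $P$. We allow two operations.

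- A *hint* splits a class into $O(\log N)$ classes, each inheriting the list.
- Two curves that both know a function may *publish* it, appending it to the list.

Each pair of pants will undergo only a bounded number of operations, so there will be $\log^{O(1)}N$ classes in the end.

If a curve can limit a value to $O(\log N)$ possibilities, then after a hint it knows the value. We often leave such hints implicit. In particular, hints settle every case distinction, the directions in which curves are read, and the side of $C$ on which $P$ lies.

We write $\langle k\rangle$ for the least power of two greater than $k\ge0$. A curve that knows $k$ up to a constant factor knows $\langle k\rangle$.

**Definition 8.** A class is *thin* if one of the three curves alone determines $P$. It is *shared* if the public values determine $P$.

A thin class has at most $N$ members. If a curve has taken part in every publication and knows $P$, then the class is thin. For shared classes we have a form of Shearer's inequality [2], in which $H$ denotes entropy.

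**Lemma 9.** *For any random member $P$ of a shared class, $2H(P)\le H(A)+H(B)+H(C)$.*

*Proof.* Let $T_1,\dots,T_r$ be the public values. For each curve $E$, the chain rule gives
$$H(E)\ge\sum_j I(E;T_j\mid T_1,\dots,T_{j-1}).$$
If $E$ published $T_j$, the $j$th term equals $H(T_j\mid T_1,\dots,T_{j-1})$. This happens for two of the three curves. The three inequalities therefore add up to at least $2H(T_1,\dots,T_r)=2H(P)$. ∎

### 3.2 Agreeing on words and numbers

Our first tool is the heavy path decomposition of Sleator and Tarjan [12].

**Lemma 10.** *Suppose that two curves know different one-way infinite words $s$ and $s'$. Then they can publish an infinite word that begins with the longest common prefix of $s$ and $s'$. Afterwards at least one of them knows the length of this prefix.*

*Proof.* Form the trie of the at most $2N^3$ words $s,s'$ arising in the class. At each node, call one edge used by the most words *heavy* and the other edges *light*. Each word uses $O(\log N)$ light edges.

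The hint is the number $j$ of light edges in the common prefix. Each curve follows its own word through the first $j$ light edges and then follows heavy edges forever. Both obtain the same word. At least one of $s,s'$ departs from this word exactly at the end of the common prefix. ∎

**Lemma 11.** *Suppose that two curves know integers $u$ and $v$. Then they can publish an integer $\alpha$ within $6|u-v|$ of both. Afterwards at least one of them knows $\langle|u-v|\rangle$.*

*Proof.* The case $u=v$ is immediate. Otherwise we use the standard one-third shift for dyadic intervals. Map all the integers arising in the class into $[0,1/6]$ by one affine map, and let $d$ be the distance between the images of $u$ and $v$. Choose a power of two $\lambda$ with $3d<\lambda\le6d$.

The grids $\lambda\mathbf Z$ and $\lambda\mathbf Z-1/3$ are at distance $\lambda/3$, so the interval between the two images misses one of them. After a shift by $0$ or $1/3$, given as a hint, both images lie inside one dyadic interval of length $\lambda$. Lemma 10, applied to their binary expansions, publishes a point of the closure of that interval. Undoing the shift and the map, and rounding, gives $\alpha$.

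One of $|\alpha-u|$ and $|\alpha-v|$ is at least $|u-v|/2$, which proves the last claim. ∎

When we use this lemma we say that the curves *offer* $u$ and $v$, and we call $\alpha$ an *estimate*.

### 3.3 Anchors and guides

**Definition 12.** An *anchor* of a wall is a position of the wall, possibly an endpoint, that is known to both curves along it.

We find anchors by locally consistent sampling, as in the string synchronizing sets of Kempa and Kociumaka [10].

**Lemma 13.** *Let $r$ be a public power of two, and let $J$ be an interval of a wall between two different curves, with $|J|+1=\Theta(r)$. Suppose that each of the two curves knows the location of $J$ up to an error of $O(r)$. Then they can obtain an anchor.*

*If $|J|\ge2$ and $J$ starts at the beginning of the wall, then the anchor is the start of an early occurrence, contained in $J$, of a public word of length $\Theta(r)$.*

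*Proof.* If $|J|<2$, a hint identifies a position of $J$. Otherwise let $m$ be the largest power of two with $2m\le|J|$. Each curve knows a window of its own word, of length $O(m)$, that contains $J$.

Select each word $w$ of length $m$ independently with probability $\min\{1,c\log N/\operatorname{per}(w)\}$, for a large constant $c$. There are at most $3N^3$ intervals and windows in the class. By Lemma 6 and the Chernoff bound, there is an outcome in which every $J$ contains a selected word and every window contains $O(\log N)$ distinct selected words. Fix this outcome. After two hints, the curves publish a selected word $w$ occurring in $J$.

Take the chain of this occurrence, and let the anchor be its first occurrence at or after the beginning of the wall. This is the same position of the wall for both curves. Each curve has $O(1)$ choices for the chain, and by Lemma 5 the anchor is its first or second occurrence. ∎

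Given an anchor, we apply Lemma 10 to the two curves as read from it, once in each direction. This publishes a two-way infinite word that contains the wall, which we call its *guide*. Each of the two curves agrees with the guide on a maximal interval around the anchor. It knows the ends of this interval, its *exits*, which may be infinite. At each end of the wall, at least one of the two curves has its exit at the pole, and so knows that pole.

## 4 From walls to pairs of pants

In this section we show that every class can be made thin or shared. We anchor the walls in order of decreasing length, and then locate the poles.

### 4.1 The first wall

**Lemma 14.** *Either the class becomes thin, or $A$ and $C$ can publish a guide $X$ that contains $x$ and is aligned with $C$. For each of $p$ and $q$, either $C$ has its exit there, or $A$ knows the position of this pole on $X$.*

*Proof.* In a theta, both $|A|$ and $|C|$ lie between $|x|$ and $2|x|$. The two curves publish $\langle|x|\rangle$, apply Lemma 13 with $J=x$, and form the guide.

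In a barbell, $P$ is determined by $C$ and any one of its crossings on the bar. Indeed, following the crossed arc into $P$ leads to the other side of the bar, and the bar extends in both directions as long as its two sides read the same letters. The rest of $C$ reads the two loops.

If $|b|\ge|a|$, then $|C|\le4|b|$. Thus $C$ knows a crossing on the bar, and the class is thin.

Otherwise $|C|\le4|a|$, and $A$ and $C$ form a guide $X$ for the loop $a$ as above. If an exit of $C$ lies on the bar or at one of its ends, the class is again thin. If not, the exits of $A$ are the ends of $a$, and $X$ agrees with $C$ on $x$ and on one further letter on each side. Reading $X$ away from the two ends of $a$ gives two words that first differ at the far end of the bar. So $A$ knows the positions of $p$ and $q$ on $X$. ∎

In a barbell, "$A$ knows $p$" will always refer to the position on $X$.

### 4.2 The second wall

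**Lemma 15.** *After Lemma 14, one of the following can be reached.*

1. *The class is thin.*
2. *The wall $y$ has a guide $Y$, and one of $p,q$ is known to both $A$ and $B$.*
3. *The wall $y$ has a guide $Y$, the shape is a theta with $z$ nonempty, and $C$ knows both poles and has taken part in every publication.*

*Proof.* If $C$ has its exit from $X$ at $p$, put $\ell_p=0$. Otherwise $A$ offers $p$, and $C$ offers the nearest to $p$ of the following positions:

- its exit beyond $p$;
- the anchor of $X$;
- the far end of $y$, provided that $C$ has its other exit at $q$.

Let $\ell_p$ be the distance from $p$ to the estimate. Then $A$ knows $\ell_p$, and $C$ agrees with $X$ for at least $\ell_p/6$ letters beyond $p$. Moreover $\ell_p\le6|x|$, and $\ell_p\le6|y|$ if $C$ has its exit at $q$. Define $\ell_q$ symmetrically. We may assume that $\ell_p\ge\ell_q$.

**Case 1: $\ell_p\ge24|y|$.** Here $A$ knows both poles, and hence $x$. Let $w$ be the prefix of $x$ of length $m=\lfloor\ell_p/12\rfloor$. It occurs in $C$ at the pole $p+|y|$, so this occurrence is early. Since $|y|+m\le\ell_p/6$, it is also an early occurrence in $X$, within $O(m)$ of $p$. Thus $A$ knows $|y|$ and can read $y$ from $X$. It now knows all the walls, and the class is thin.

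**Case 2: $\ell_p\le|y|/4$.** Here $C$ knows both poles up to an error of $|y|/4$, so it knows $\langle|y|\rangle$. So does $B$, because $|y|\le|B|\le2|y|$. They publish this value, apply Lemma 13 with $J=y$, and form the guide $Y$.

A pole that is not an exit of $C$ from $X$ or $Y$ is known to both $A$ and $B$, which gives outcome 2. Otherwise $C$ knows both poles, and it has taken part in every publication. If the shape is a barbell or $z$ is empty, then $C$ knows $P$ and the class is thin. If not, we have outcome 3.

**Case 3: $|y|/4<\ell_p<24|y|$.** Now $A$ knows $p$, and $A$ and $B$ can publish $\langle|y|\rangle$. The curve $C$ knows $p$ up to an error of $O(|y|)$. Let $J$ be the initial part of $y$ of length $\min\{|y|,\lceil\ell_p/6\rceil\}$, which lies on $X$. Apply Lemma 13 to $J$, and form the guide $Y$.

If $|J|<2$, then $|B|=O(1)$ and a hint tells $B$ the pole $p$. Otherwise the anchor is an early occurrence in $X$ of a public word of length $\Theta(|y|)$, within $O(|y|)$ of the public estimate of $p$. Hence $B$ knows the position of the anchor on $X$. Reading backwards from there, it finds $p$ as the first place where it differs from $X$. This is outcome 2. ∎

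### 4.3 The third wall

We now treat outcome 3. The roles of $A$ and $B$ are symmetric here. Until we have found an anchor for $z$, or are about to find one by Lemma 13, the curve $C$ takes part in every publication. So it is enough either to anchor $z$ or to make $z$ known to $C$.

Put $L=|z|$, and number positions so that $z$ occupies $[0,L]$ on both $A$ and $B$. For $W\in\{A,B\}$, the other wall of $W$ has length at least $L$ and is known to $C$. One copy of it ends at $0$ and the next begins at $L$.

Placing the guide of this wall on the earlier copy gives the *left prediction* for $W$. Placing it on the later copy gives the *right prediction*. The curve $W$ knows its exit $a_W\ge0$ from the left prediction and its exit $a'_W\le L$ from the right prediction, whenever they are finite.

We say that $C$ *sees* a position $t$ *from the left* if it knows $t$, and *from the right* if it knows $L-t$. Thus $C$ can read the left predictions from the left, and the right predictions from the right.

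**Lemma 16.** *Let $J\subseteq[0,L]$ be an interval with $|J|+1=\Theta(r)$, where $r$ is a power of two known to $C$. Suppose that a left prediction is correct from $0$ to the end of $J$, and a right prediction is correct from the start of $J$ to $L$. Suppose also that $C$ sees $J$ from both sides up to an error of $O(r)$. Then the class can be made thin or $z$ can be anchored.*

*Proof.* If $C$ sees one position of $J$ exactly from both sides, it knows $z$. When $|J|<16$, a hint achieves this.

Otherwise let $m$ be the largest power of two with $2m\le|J|$. After a hint, $C$ sees from the left a subinterval of $J$ of length $m$. Let $w$ be its word and put $\delta=\operatorname{per}(w)$. If $\delta>m/4$, the occurrences of $w$ in the right prediction are more than $m/4$ apart. Then $C$ also sees this subinterval from the right, and we are done.

Suppose that $\delta\le m/4$, and let $[t',t]$ be the maximal interval of period $\delta$ in $[0,L]$ that contains $w$. After a hint, $C$ sees from the right a position in the first half of $w$. By following the period through the right prediction, it sees $t$ from the right.

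Fix $W\in\{A,B\}$. The curve $C$ knows the infinite word that follows $W$ from its earlier anchor to the end of $w$ and then continues with period $\delta$. Let $t_W$ be the position where this word departs from $W$. If $t<L$, then $t_W=t$. If $t=L$, then $L\le t_W\le L+\delta$ by Lemma 3. In both cases $C$ sees $t_W$ from the right, since it knows the wall following $L$.

Apply Lemma 10 to $C$ and $W$. If $C$ learns $t_W$, then it sees this position from both sides, so it knows $L$ and hence $z$. Otherwise $W$ knows $t_W$.

Do this for both curves $W$, and symmetrically for $t'$. Assume that the class has not become thin. If $t<L$, then $t$ is an anchor, and if $t'>0$, then $t'$ is an anchor. Otherwise $A$ and $B$ each know both ends of $z$ up to an error of $\delta\le L/4$. They publish $\langle L\rangle$ and apply Lemma 13 with $J=z$. ∎

**Lemma 17.** *In outcome 3 of Lemma 15, the class can be made thin or $z$ can be anchored.*

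*Proof.* If $a_A=a_B\le L$, this position is an anchor. If both exits exceed $L$, then the two left predictions first differ at $L$, so $C$ knows $z$. We exclude these cases and their mirror images.

We next choose positions $e$ and $e'$.

- If $\min_W a_W<L$ and $\max_W a'_W>0$, put $e=\min_W a_W$ and $e'=\max_W a'_W$. The left predictions first differ at $e$, and the right predictions first differ at $e'$.
- Otherwise, by symmetry, $a_A=L<a_B$. Put $e'=L$. On the left prediction for $A$, let $C$ offer $0$ and $A$ offer $L$, and let $e$ be the estimate. In this case $A$ knows both $e$ and $e'$.

In both cases $C$ sees $e$ from the left and $e'$ from the right, and each of these positions is known to $A$ or $B$. Writing $g=|e-e'|$ and $r=\langle g\rangle$, we have
$$0\le e'\le L,\qquad g\le6L,\qquad a'_W\le e',\qquad a_W\ge e'-g\quad(W=A,B).$$

*Locating $e'$.* For each $W$, we use Lemma 11 on the right prediction. The curve $C$ offers $e'$, and $W$ offers the larger of $a'_W$ and its earlier anchor. Let $\ell$ be the distance from $e'$ to the estimate. Then $C$ knows $\ell$, and the right prediction is correct from $e'-\ell/6$ onwards through the wall following $L$. Moreover, $e'-\ell/6$ does not precede the earlier anchor.

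Suppose that $\ell>24r$. If $e'\ge\ell/12$, then Lemma 16 applies to $J=[e'-\lfloor\ell/12\rfloor,\,e'-g]$.

If $e'<\ell/12$, then the right prediction contains the last $m=\lfloor\ell/24\rfloor$ letters of the wall preceding $0$. These form a word known to $C$, ending at a pole within $O(m)$ of $e'$. By the mirror image of Lemma 5, $C$ sees $0$ from the right, and so it knows $z$.

We may therefore assume that $A$ and $B$ both know $e'$ up to an error of $24r$.

*Publishing $r$.* It now suffices that two curves know $r$. For then they publish it, and since $r=O(L)$, Lemma 13 applies to an interval of $z$ of length $\min\{r,L\}$ containing $e'$.

For each $W$, the number $e'-e$ equals $|W|$ minus the sum of two signed distances known to $C$. These run from the earlier anchor to $e$, and from $e'$ to the later anchor. By Lemma 11, either $W$ or $C$ knows $r$. We are done if both $A$ and $B$ do, so assume that $C$ knows $r$. We are also done if one of $A,B$ knows both $e$ and $e'$.

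By symmetry, the remaining case is $e=a_A$ and $e'=a'_B$, with both positions in $[0,L]$. If $e'\le e$, then Lemma 16 applies to $J=[e',e]$. If $e<e'$, there are three possibilities.

- If $a_B\le e+2g/3$, then $g/3\le e'-a_B\le g$, so $B$ knows $r$.
- If $a'_A\ge e+g/3$, then $g/3\le a'_A-e\le g$, so $A$ knows $r$.
- Otherwise the left prediction for $B$ and the right prediction for $A$ are both correct on the middle third of $[e,e']$, rounded outwards. Lemma 16 applies to this interval. ∎

### 4.4 Locating the poles

**Lemma 18.** *Suppose that a curve $E$ reaches a pole $t$ along a guide $X_1$ and leaves it along a wall with guide $X_2$, and that $E$ knows the anchors of both. Suppose that the curve $F$ sharing $X_1$ knows $t$ on $X_1$, and the curve $G$ sharing $X_2$ knows $t$ on $X_2$. Then $E$ can be made to know $t$.*

*Proof.* On $X_1$, let $F$ offer $t$. Let $E$ offer the nearer to $t$ of its exit from $X_1$ and the anchor of the second wall. Let $\alpha$ be the estimate and put $\ell=|\alpha-t|$. The first $\ell/6$ letters of $E$ after $t$ lie both on $X_1$ and in the second wall. If $\ell<8$, a hint gives $t$ to $E$.

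Otherwise, $E$ knows $\alpha$ as a position on $X_2$, and $G$ knows $t$ there. By Lemma 11, one of them knows $\langle\ell\rangle$. Since $F$ knows $\ell$, this value can be published. Put $m=\langle\ell\rangle/16\le\ell/6$.

Both $F$ and $G$ know the word formed by the $m$ letters of $E$ after $t$, and they publish it. Its occurrence at $t$ is early and lies within $16m$ of $\alpha$. So $E$ knows $t$. ∎

**Theorem 19.** *The pairs of pants bounded by any $N\ge3$ curves can be partitioned into $\log^{O(1)}N$ classes, each of which is thin or shared.*

*Proof.* Apply Lemmas 14, 15 and 17, and consider a class that has not become thin.

If the shape is a theta with $z$ nonempty, then $z$ now has an anchor, and we form its guide. At each pole, each of the three walls has a curve that knows the pole. So at least two of the three curves know it.

If $z$ is empty or the shape is a barbell, then we reached outcome 2 of Lemma 15. A curve that reads a single wall knows both of its ends once it knows one, and in a barbell $A$ knows both poles by Lemma 14. So $A$ and $B$ know both poles.

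In either case Lemma 18 makes both poles known to all three curves. Each of $x$ and $y$, and also $z$ in a theta, is then known to two curves and can be published. These words determine $P$, so the class is shared. We have used a bounded number of operations. ∎

**Corollary 20.** *Any $N\ge3$ curves bound at most $N^{3/2}\log^{O(1)}N$ pairs of pants.*

*Proof.* A thin class has at most $N$ members. Lemma 9, applied to the uniform distribution, shows that a shared class has at most $N^{3/2}$. ∎

The exponent is optimal, since the $\Theta(n^2)$ curves surrounding intervals of punctures bound $\Theta(n^3)$ pairs of pants.

## 5 Lower bounds for universal families

Throughout this section we assume that $n$ is large and that $N\le n^2$, since otherwise there is nothing to prove. We discard the curves that have fewer than two punctures on one side, and replace the others by geodesics. The number $\Lambda$ of classes in Theorem 19 is then $\log^{O(1)}n$.

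### 5.1 Single pairs of pants

**Theorem 21.** *Every family of curves that realizes all types of pairs of pants on the sphere with $n$ unlabelled punctures has size at least $n^{4/3}/\log^{O(1)}n$.*

*Proof.* There are $\Omega(n^2)$ types in which all three numbers are at least two. By Corollary 20, $N^{3/2}\log^{O(1)}n=\Omega(n^2)$. ∎

### 5.2 Pants decompositions

For polygons, Fuladi et al. [6] pass from triangles to triangulations by counting longer cycles. We count chains of pairs of pants in the same way, with Lemma 9 in place of their bound on cycles.

**Theorem 22.** *Every universal family of curves on the sphere with $n$ unlabelled punctures has size at least $n^2/\log^{O(1)}n$.*

*Proof.* Put $k=\lceil\log n\rceil$ and $h=\lfloor n/k\rfloor-1$. Consider a sequence $s_1,\dots,s_{k-1}\in\{2,\dots,h+1\}$, and put $s_k=n-\sum_{i<k}s_i\ge2$. Some pants decomposition contains

- curves $L_1,\dots,L_k$ surrounding disjoint sets of $s_1,\dots,s_k$ punctures, and
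- curves $S_1,\dots,S_{k-1}$, with $S_1=L_1$ and $S_{k-1}=L_k$,

such that $S_{i-1},L_i,S_i$ bound a pair of pants $P_i$ for each $2\le i\le k-1$. For every sequence, fix a copy of this configuration in the universal family. The labelled curves of the copy determine the sequence.

For a uniformly random sequence, the pair $(s_1+\dots+s_{i-1},\,s_i)$ takes any given value with probability at most $1/h^2$. The thin classes contain at most $\Lambda N$ pairs of pants, and each of these accounts for at most six such values. So the probability that some $P_i$ belongs to a thin class is at most $6k\Lambda N/h^2$. If this exceeds $1/2$, then $N\ge h^2/(12k\Lambda)$ and we are done.

Otherwise, for at least $h^{k-1}/2$ sequences every $P_i$ belongs to a shared class. Choose one of these sequences uniformly, and put $Q_i=(S_{i-1},L_i,S_i)$. Condition on the class of $P_i$ and on the correspondence between its curves and the names $A,B,C$. There are at most $6\Lambda$ possibilities, so Lemma 9 gives
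$$H(Q_i)\le\tfrac12\bigl(H(S_{i-1})+H(L_i)+H(S_i)\bigr)+\log(6\Lambda).$$
Consecutive triples $Q_i$ and $Q_{i+1}$ share the curve $S_i$. Hence
$$
\begin{aligned}
(k-1)\log h-1&\le H(Q_2,\dots,Q_{k-1})\\
&\le\sum_{i=2}^{k-1}H(Q_i)-\sum_{i=2}^{k-2}H(S_i)\\
&\le\frac12\sum_{i=1}^{k}H(L_i)+k\log(6\Lambda)\\
&\le\frac k2\log N+k\log(6\Lambda).
\end{aligned}
$$
Since $\log h+1\le k$, it follows that $N\ge h^2/(144\Lambda^2)=n^2/\log^{O(1)}n$. ∎

Together with the constructions of Fuladi et al. [6], these two theorems give the following.

**Corollary 23.** *On the sphere with $n$ unlabelled punctures, the minimum number of curves needed to realize all types of pairs of pants is $n^{4/3+o(1)}$. The minimum number needed to realize all types of pants decompositions is $n^{2-o(1)}$.*

## 6 Conclusion

We have determined the size of universal families of curves on spheres with unlabelled punctures up to polylogarithmic factors, both for pants decompositions and for single pairs of pants. In each case, curves that surround intervals of punctures are nearly optimal. The following questions remain open.

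- Do $N$ curves always bound $O(N^{3/2})$ pairs of pants? Our logarithmic factors come from the hints, and we have not tried to minimize their number.
- What is the exact order of growth of the smallest universal family?
- For labelled punctures, the known bounds are $2^{n-1}-n-1$ and $3^{n-1}$ [6]. What is the correct base of the exponential?
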